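# A Chern number formula for constant Chern holomorphic sectional curvature, and rigidity of locally homogeneous Hermitian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Wang proved that a Hermitian metric with parallel Bismut torsion and constant Chern holomorphic sectional curvature $c\ne0$ is Kähler. We show that the Bismut connection can be replaced by any Hermitian connection whose torsion is parallel and trace-free. The trace condition is unnecessary if the manifold is compact or if $c<0$. This proves the nonzero case of the constant holomorphic sectional curvature conjecture for all compact locally homogeneous Hermitian manifolds, in every dimension. The main tool is a pointwise identity valid for every Hermitian metric of constant Chern holomorphic sectional curvature: the top Segre form of the symmetrized Chern connection equals $\binom{2n}{n}(c/4\pi)^n\omega^n$.

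## 1. Introduction

Let $(M^n,J,g)$ be a connected Hermitian manifold with fundamental form $\omega=\sqrt{-1}\,g_{i\bar j}dz^i\wedge d\bar z^j$. Let $\nabla,T,R$ be the Chern connection, torsion and curvature. Write $\langle\,,\rangle$ for the Hermitian product on $T^{1,0}M$, linear in the first slot. The Chern holomorphic sectional curvature is
$$H(u)=\langle R(u,\bar u)u,u\rangle/|u|^4 .$$
A long-standing conjecture says that *if $M$ is compact and $H\equiv c\neq0$, then $g$ is Kähler.*

### Previous results

The conjecture holds for surfaces [BG, ADM] and for locally conformally Kähler metrics [CCN, HW]. The other results closest to ours are the following.

* **Parallel Bismut torsion (BTP).** Chen–Zheng [CZ1] treated non-balanced BTP metrics. H. Wang [W] proved, without compactness, that balanced BTP metrics with $H\equiv c\ne0$ are Kähler, and deduced the same for all BTP metrics. Wang–Zheng [WZ] independently settled the compact balanced BTP case, and also proved Chern flatness there when $c=0$.
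* **Other connections.** Chen–Zheng [CZ2] proved that a Hermitian connection with parallel torsion is torsion-free if *its own* holomorphic sectional curvature is a nonzero constant. For the conjecture above, this gives the case $\nabla T=0$.
* **General metrics.** For $c\ne0$, Qin–Tian [QT] proved the local statement for threefolds, for balanced fourfolds, and under rank bounds on a curvature hull of $\nabla^{1,0}T$. They also treated $c\le0$ in Fujiki's class, and constructed compact examples with $H\equiv0$ and $R\neq0$ for $n\ge7$.
* **Invariant metrics on quotients of Lie groups.** There are results for nilmanifolds [LZ], for Lie algebras with an abelian ideal of codimension two [CZ3], and for two-step solvmanifolds [GG]. The general case is recorded as open in [CZ3].

### New results

A connection is *Hermitian* if it preserves $g$ and $J$. Throughout, $H$ refers to the Chern connection.

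**Theorem 1.** *Suppose that $H\equiv c\neq0$, and that some Hermitian connection $\widetilde\nabla$ has parallel torsion, $\widetilde\nabla\widetilde T=0$. Then $g$ is Kähler in each of the following cases:*

1. *$\operatorname{tr}\widetilde T(X,\cdot)=0$ for every real tangent vector $X$;*
2. *$c<0$;*
3. *$M$ is compact.*

Cases 1 and 2 are local. The Bismut torsion is totally skew, hence trace-free. So case 1 contains the main theorem of [W] and its non-balanced counterpart. It also applies to every left-invariant Hermitian structure on a unimodular Lie group, using the connection for which left-invariant fields are parallel.

Call $(M,J,g)$ *locally homogeneous* if every point has a connected neighbourhood with a Lie algebra $\mathfrak g$ of real vector fields that preserve $g$ and $J$ and span each tangent space. Call it *unimodular* if these algebras can be chosen with $\operatorname{tr}\operatorname{ad}X=0$ for all $X\in\mathfrak g$. Theorem 1 is deduced from the next result.

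**Theorem 2.** *Let $(M,J,g)$ be locally homogeneous with $H\equiv c\ne0$. Then $g$ is Kähler, hence locally a complex space form, in each of the following cases:*

1. *$M$ is unimodular;*
2. *$c<0$;*
3. *$M$ is compact, or more generally complete of finite volume.*

The key step needs no hypothesis on torsion or symmetry. Let $h_n(F)$ be the trace of an endomorphism $F$ on the $n$-th symmetric power. For a connection $D$ on $T^{1,0}M$ with curvature $F^D$, put
$$s(D)=h_n\!\left(\tfrac{\sqrt{-1}}{2\pi}F^D\right).$$
For compact $M$, the integral $s(M)=\int_M s(D)$ is a Chern number, the top Segre number. For $n=1,2,3$ it is $c_1$, $\;c_1^2-c_2$, $\;c_1^3-2c_1c_2+c_3$.

**Theorem 3.** *Let $g$ be any Hermitian metric with $H\equiv c\in\mathbb R$, and let $D=\nabla-\frac12T$. Then, pointwise,*
$$s(D)=\binom{2n}{n}\Big(\frac{c}{4\pi}\Big)^n\omega^n .$$
*In particular, if $M$ is compact, then*
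$$s(M)=\binom{2n}{n}\Big(\frac{c}{4\pi}\Big)^n\int_M\omega^n .$$

This gives an obstruction that applies to arbitrary metrics, invariant or not.

**Corollary 4.** *A compact complex manifold with $s(M)=0$ carries no Hermitian metric with $H\equiv c\ne0$. This applies to:*

1. *every compact quotient $\Gamma\backslash G$ of a Lie group with a left-invariant complex structure by a discrete subgroup;*
2. *every compact complex manifold with a nowhere vanishing holomorphic vector field, such as a Vaisman manifold or a holomorphic principal torus bundle;*
3. *every compact complex manifold admitting a locally homogeneous Hermitian metric whose universal cover has a non-semisimple Lie algebra of holomorphic Killing fields.*

We do not prove the conjecture for all metrics. Among locally homogeneous metrics, the only case left open is $c>0$ without unimodularity, and this case does not occur on compact manifolds.

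## 2. The Segre form

Let $V$ be a complex vector space of dimension $n$. Let $P^+$ and $P^-$ be the projections of $V\otimes V$ onto symmetric and skew tensors. We regard $(V\otimes V)^{\otimes n}$ as consisting of $n$ pairs of factors. Let $\Pi$ be the projection that antisymmetrizes the $n$ first members of the pairs and symmetrizes the $n$ second members.

**Lemma 5.** *Let $N=cP^++A\in\operatorname{End}(V\otimes V)$, where $A=P^-AP^+$. Then*
$$\operatorname{tr}(N^{\otimes n}\Pi)=c^n\operatorname{tr}\big((P^+)^{\otimes n}\Pi\big).$$

The reason is the classical fact, going back to Littlewood, that $\Lambda^k(S^2V)$ and $\Lambda^k(\Lambda^2V)$ have no common irreducible constituent for $k\geq1$. We give a direct proof.

*Proof.* A permutation $\pi$ of the $n$ pairs satisfies
$$\pi\Pi=\Pi\pi=\operatorname{sgn}(\pi)\Pi. \tag{1}$$
Expand $N^{\otimes n}$ and conjugate each term by such a permutation. This gives
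$$\operatorname{tr}(N^{\otimes n}\Pi)=\sum_{k=0}^n\binom nk c^{n-k}\operatorname{tr}(A^{\otimes k}O_k),$$
where $O_k$ is the partial trace of $(1\otimes(P^+)^{\otimes(n-k)})\Pi$ over the last $n-k$ pairs. We show that the terms with $k\ge1$ vanish.

A partial trace of a permutation of tensor factors is a multiple of a permutation. So $O_k$ is a linear combination of permutations of the remaining $2k$ factors. Let $E$ be the antisymmetrizer of the $k$ remaining pairs, and put
$$E_\pm=(P^\pm)^{\otimes k}E=E\,(P^\pm)^{\otimes k}.$$
By (1), $O_k=EO_kE$. Since $A=P^-AP^+$,
$$\operatorname{tr}(A^{\otimes k}O_k)=\operatorname{tr}(A^{\otimes k}E_+O_kE_-). \tag{2}$$

Let $C$ be the sum of all transpositions of the $2k$ factors. It commutes with every permutation. We claim that $CE_\pm=\pm kE_\pm$.

Let $x$ lie in the image of $E_\pm$. The $k$ transpositions inside the pairs contribute $\pm kx$. For two different pairs $\{a,a'\}$ and $\{b,b'\}$, both permutations
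$$(ab)(a'b')\qquad\text{and}\qquad (ab')(a'b)=(ab)(a'b')(aa')(bb')$$
send $x$ to $-x$. Hence $(ab)x+(a'b')x=0$ and $(ab')x+(a'b)x=0$. So the remaining transpositions cancel, which proves the claim.

Therefore
$$kE_+O_kE_-=CE_+O_kE_-=E_+O_kCE_-=-kE_+O_kE_-,$$
and (2) vanishes for $k\ge1$. ∎

**Proof of Theorem 3.** In holomorphic coordinates, let $\Gamma^l_{ik}$ be the Christoffel symbols of $\nabla$, so that $R_{i\bar jk}{}^l=-\partial_{\bar j}\Gamma^l_{ik}$. The connection $D$ on $T^{1,0}M$ has connection forms $\frac12(\Gamma^l_{ik}+\Gamma^l_{ki})dz^i$. Its curvature therefore has no $(0,2)$-part, and its $(1,1)$-part has components
$$N_{i\bar jk\bar l}=\tfrac12\big(R_{i\bar jk\bar l}+R_{k\bar ji\bar l}\big).$$
The top-degree form $s(D)$ has type $(n,n)$, so the $(2,0)$-part of the curvature does not contribute to it.

Fix a point and a unitary basis $e_i$ of the $(1,0)$ tangent space $V$, with dual basis $\varphi^i$. Define
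$$N(e_i\otimes e_k)=\sum_{j,l}N_{i\bar jk\bar l}\,e_j\otimes e_l .$$
We have
$$\prod_{a=1}^n\big(\sqrt{-1}\,\varphi^{i_a}\wedge\bar\varphi^{j_a}\big)=\frac{\epsilon^{i_1\dots i_n}\epsilon^{j_1\dots j_n}}{n!}\,\omega^n .$$
The coefficient of $\omega^n$ is the matrix entry of the antisymmetrizer of $V^{\otimes n}$. Also, $h_n(F)$ is the trace of $F^{\otimes n}$ composed with the symmetrizer. Thus
$$s(D)=(2\pi)^{-n}\operatorname{tr}(N^{\otimes n}\Pi)\,\omega^n. \tag{3}$$

By definition $N=NP^+$. Polarizing $H\equiv c$ gives
$$R_{i\bar jk\bar l}+R_{k\bar ji\bar l}+R_{i\bar lk\bar j}+R_{k\bar li\bar j}=2c(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}), \tag{4}$$
which says that $P^+N=cP^+$. So Lemma 5 applies with $A=P^-N$. By (3), $s(D)=a_nc^n\omega^n$ for a constant $a_n$ depending only on $n$.

To find $a_n$, take $\mathbb{CP}^n$ with $\omega=\sqrt{-1}\,\partial\bar\partial\log(1+|z|^2)$. Here $c=2$ and $\int\omega^n=(2\pi)^n$. By the Euler sequence, $s(\mathbb{CP}^n)$ is the coefficient of $x^n$ in $(1-x)^{-n-1}$, namely $\binom{2n}{n}$. Hence $a_n=\binom{2n}{n}(4\pi)^{-n}$. ∎

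## 3. Unimodular locally homogeneous metrics

### 3.1. Set-up

Let $\mathfrak g$ be a transitive Lie algebra of holomorphic Killing fields near a point $o$. As usual, we give it the negative of the vector field bracket. Let $\mathfrak k$ be the isotropy algebra at $o$, and let $B$ be the Killing form of $\mathfrak g$.

A Killing field is determined by its 1-jet, so the isotropy representation embeds $\mathfrak k$ in $\mathfrak u(n)$. For $0\neq Z\in\mathfrak k$, the operator $\operatorname{ad}Z$ is skew on $\mathfrak k$, and it is skew and nonzero on $\mathfrak g/\mathfrak k$. Hence $B$ is negative definite on $\mathfrak k$.

Let $\mathfrak m$ be the $B$-orthogonal complement of $\mathfrak k$. Then
$$\mathfrak g=\mathfrak k\oplus\mathfrak m,\qquad[\mathfrak k,\mathfrak m]\subset\mathfrak m,\qquad \mathfrak m^{\mathbb C}=V\oplus\bar V,\qquad V\cong T_o^{1,0}M.$$
Integrability of $J$ means that $\mathfrak q=\mathfrak k^{\mathbb C}\oplus\bar V$ is a subalgebra.

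We use Nomizu's description of invariant connections, which is local ([No1], [KN, Ch. X]). Invariant connections correspond to $\mathfrak k$-equivariant linear maps $\Lambda:\mathfrak m\to\operatorname{End}\mathfrak m$. Their torsion and curvature at $o$ are
$$\begin{aligned}T^\Lambda(X,Y)&=\Lambda(X)Y-\Lambda(Y)X-[X,Y]_{\mathfrak m},\\ R^\Lambda(X,Y)&=[\Lambda(X),\Lambda(Y)]-\Lambda([X,Y]_{\mathfrak m})-\operatorname{ad}([X,Y]_{\mathfrak k}).\end{aligned}\tag{5}$$
The zero map gives the canonical connection $\nabla^0$, for which all invariant tensors are parallel.

From now on, $\Lambda$ denotes the map of the Chern connection, extended complex linearly. This connection is Hermitian and its torsion has no $(1,1)$-part. So for $x,y\in V$,
$$\Lambda(\bar x)y=[\bar x,y]_V,\qquad \Lambda(x)|_V=-\big(\Lambda(\bar x)|_V\big)^*. \tag{6}$$
If $u\in V$ and $[u,\bar u]\in\mathfrak k^{\mathbb C}$, then $\Lambda(\bar u)u=0$. For such $u$, equations (5), (6) and $H\equiv c$ give
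$$c|u|^4=|\Lambda(u)u|^2-\langle[[u,\bar u],u],u\rangle. \tag{7}$$

### 3.2. The Segre form forces semisimplicity

**Proposition 6.** *Suppose that $\mathfrak g$ is unimodular and that $s(D)\neq0$ for some $\mathfr{g}$-invariant connection $D$ on $T^{1,0}M$. Then $\mathfrak g$ is semisimple, and $\mathfrak k$ contains a Cartan subalgebra $\mathfrak t$ of $\mathfrak g$.*

*Proof.* The transgression formula gives $s(D)-s(\nabla^0)=d\Psi$. The form $\Psi$ is built from $D-\nabla^0$ and the curvatures of the connections on the segment joining them. It is therefore invariant. So $\Psi=\iota_W\omega^n$ for an invariant complex vector field $W$.

Both $W$ and $\omega^n$ are $\nabla^0$-parallel. Writing $T^0$ for the torsion of $\nabla^0$, we get
$$d\Psi=\mathcal L_W\omega^n=\operatorname{tr}T^0(W,\cdot)\,\omega^n=-\operatorname{tr}(\operatorname{ad}W_o)\,\omega^n=0.$$
The third equality uses (5) and $[W_o,\mathfrak k]\subset\mathfrak m^{\mathbb C}$. Thus $s(\nabla^0)\ne0$.

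By (5), the value of $s(\nabla^0)$ at $o$ is obtained by substituting the $\mathfrak k$-valued 2-form $[X,Y]_{\mathfrak k}$ into a homogeneous polynomial of degree $n$ on $\mathfrak k$. Every such polynomial is a linear combination of $n$-th powers of linear forms $B(Z,\cdot)$ with $Z\in\mathfrak k$. So $s(\nabla^0)_o$ is a linear combination of the forms $\Omega_Z^n$, where
$$\Omega_Z(X,Y)=B(Z,[X,Y])=B([Z,X],Y),\qquad X,Y\in\mathfrak m .$$
Hence some $\Omega_Z$ is nondegenerate on $\mathfrak m$.

It follows that $B|_{\mathfrak m}$ is nondegenerate and that $\operatorname{ad}Z$ is invertible on $\mathfrak m$. By the first fact and Cartan's criterion, $\mathfrak g$ is semisimple. Let $\mathfrak t$ be a maximal abelian subalgebra of $\mathfrak k$ containing $Z$. By the second fact, $\mathfrak t$ is its own centralizer in $\mathfrak g$. It acts on $\mathfrak k\oplus\mathfrak m$ by skew operators, so it is a Cartan subalgebra. ∎

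### 3.3. Proof of Theorem 2(1)

The connection $D=\nabla-\frac12T$ is invariant, and $s(D)\ne0$ by Theorem 3. So Proposition 6 applies.

Let $\Delta$ be the root system of $(\mathfrak g^{\mathbb C},\mathfrak t^{\mathbb C})$, with root spaces $\mathfrak g_\alpha$, coroots $\alpha^\vee$, and the inner product induced by $B$. The roots are imaginary on $\mathfrak t$, so $\overline{\mathfrak g_\alpha}=\mathfrak g_{-\alpha}$. There is an orthogonal decomposition
$$V=\bigoplus_{\alpha\in\Phi}\mathfrak g_\alpha,\qquad \Phi\subset\Delta,\qquad\Phi\cap-\Phi=\emptyset .$$

Since $\mathfrak q$ is a subalgebra, $\Delta\setminus\Phi$ is *closed*: it contains every root that is a sum of two of its elements. The set $\Phi$ is closed too. Indeed, if $\beta,\gamma\in\Phi$ and $\beta+\gamma\in\Delta\setminus\Phi$, then $\beta=(\beta+\gamma)+(-\gamma)$ would lie in $\Delta\setminus\Phi$.

**Step 1: the metric and the torsion.** Let $\alpha\in\Phi$ and $x\in\mathfrak g_\alpha$. Then
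$$[x,\bar x]=\tfrac12|\alpha|^2B(x,\bar x)\,\alpha^\vee .$$
Also $\Lambda(x)x=0$, because $2\alpha$ is not a root. By (7), for $x,x'\in\mathfrak g_\alpha$,
$$\langle x,x'\rangle=-\frac{|\alpha|^2}{c}B(x,\overline{x'}),\qquad [x,\bar x]=-\frac c2|x|^2\alpha^\vee. \tag{8}$$

Now let $x\in\mathfrak g_\beta$ and $y\in\mathfrak g_\gamma$, with $\beta,\gamma\in\Phi$. If $\beta+\gamma$ is not a root, then $\Lambda(x)y=T(x,y)=0$ by equivariance. If it is a root, then (6) and (8) give, for $z\in\mathfrak g_{\beta+\gamma}$,
$$\langle\Lambda(x)y,z\rangle=-\langle y,[\bar x,z]\rangle=\frac{|\gamma|^2}{c}B(y,[x,\bar z])=\frac{|\gamma|^2}{|\beta+\gamma|^2}\langle[x,y],z\rangle .$$
Consequently
$$\Lambda(x)y=\frac{|\gamma|^2}{|\beta+\gamma|^2}[x,y],\qquad T(x,y)=-\frac{2(\beta,\gamma)}{|\beta+\gamma|^2}[x,y]. \tag{9}$$

**Step 2: the difference of two distinct elements of $\Phi$ is a root.** Suppose that $\beta\ne\gamma$ lie in $\Phi$ and that $\beta-\gamma$ is not a root. Then
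$$p=-\gamma(\beta^\vee)\ge0,\qquad q=-\beta(\gamma^\vee)\ge0.$$
Take unit vectors $x\in\mathfrak g_\beta$ and $y\in\mathfrak g_\gamma$, and put $u=x+y$. By (8), $[u,\bar u]=-\frac c2(\beta^\vee+\gamma^\vee)$. So (7) reads
$$4c=|\Lambda(u)u|^2+\frac c2(4-p-q),$$
that is,
$$|\Lambda(u)u|^2=\frac c2(4+p+q). \tag{10}$$

The right side is nonzero. Hence $\beta+\gamma$ is a root, and so $p,q>0$. We may assume $|\beta|\le|\gamma|$. Then
$$q=1,\qquad p=\frac{|\gamma|^2}{|\beta|^2}\in\{1,2,3\},\qquad|\beta+\gamma|=|\beta|.$$
Put $w=[x,y]$. By (9), $\Lambda(x)y=pw$ and $\Lambda(y)x=-w$. Therefore $\Lambda(u)u=(p-1)w$.

Since $[\bar y,x]=0$, the Jacobi identity and (8) give
$$[\bar y,w]=[x,[\bar y,y]]=\tfrac c2[x,\gamma^\vee]=\tfrac c2x .$$
Thus
$$|w|^2=-\langle\Lambda(y)x,w\rangle=\langle x,[\bar y,w]\rangle=\frac c2 .$$
Now (10) becomes $(p-1)^2=p+5$. Its solutions are $p=4$ and $p=-1$, a contradiction.

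**Step 3: the torsion vanishes.** By (9), it suffices to show that $(\beta,\gamma)=0$ whenever $\beta,\gamma\in\Phi$ and $\beta+\gamma$ is a root. Let $\gamma-a\beta,\dots,\gamma+b\beta$ be the $\beta$-string through $\gamma$. Then $a-b=\gamma(\beta^\vee)$ and $b\geq1$. By Step 2, also $a\ge1$.

If $(\beta,\gamma)<0$, then $b\ge2$. Since $\Phi$ is closed, $\gamma+2\beta\in\Phi$. Its difference with $\gamma$ is $2\beta$, which is not a root. This contradicts Step 2.

If $(\beta,\gamma)>0$, then $a\ge2$, so $2\beta-\gamma$ is a root. By symmetry, so is $2\gamma-\beta$. Their sum $\beta+\gamma$ lies in $\Phi$ and $\Delta\setminus\Phi$ is closed, so one of them lies in $\Phi$, say $2\beta-\gamma$. By Step 2, both $\beta-\gamma$ and $(2\beta-\gamma)-\gamma=2(\beta-\gamma)$ are then roots. This is impossible.

Hence $T=0$ at $o$. As $o$ was arbitrary, $g$ is Kähler. ∎

## 4. Negative curvature without unimodularity

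We use two published results.

**(N)** *Nakajima* [Na]. A connected Kobayashi hyperbolic complex manifold with a transitive automorphism group is biholomorphic to a homogeneous Siegel domain, and hence to a bounded domain.

**(PS)** *The structure of normal $j$-algebras* [PS, Ch. 2]. A homogeneous Siegel domain of rank $r$ is biholomorphic to a simply connected solvable Lie group $S$ with a left-invariant complex structure $J$. Its Lie algebra has a real root decomposition
$$\mathfrak s=\mathfrak a\oplus\bigoplus_\alpha\mathfrak s_\alpha .$$
Here $\mathfrak a$ is abelian, with a basis $A_1,\dots,A_r$ and dual basis $\alpha_1,\dots,\alpha_r$. The roots are among $\alpha_k$, $\alpha_k/2$ and $(\alpha_l\pm\alpha_k)/2$ with $k<l$, and
$$\mathfrak s_{\alpha_k}=\mathbb R\,JA_k,\qquad J\mathfrak s_{\alpha_k/2}=\mathfrak s_{\alpha_k/2},\qquad J\mathfrak s_{(\alpha_l-\alpha_k)/2}=\mathfrak s_{(\alpha_l+\alpha_k)/2}.$$
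If $r=1$, the domain is biholomorphic to the ball.

The next lemma is a version of the Ahlfors–Schwarz argument.

**Lemma 7.** *Let $g$ be a Hermitian metric with $H\equiv c<0$ on a bounded domain $\mathcal D$. If $g$ is invariant under a transitive group of biholomorphisms, then it is invariant under all of $\operatorname{Aut}\mathcal D$.*

*Proof.* Let $L$ be the supremum of $|df(v)|^2$ over all $f\in\operatorname{Aut}\mathcal D$ and all unit $(1,0)$ vectors $v$. After composing $f$ on both sides with holomorphic isometries, we may assume that $v$ is based at a fixed point $o$ and that $f(o)=o$. The stabilizer of $o$ is compact by H. Cartan's theorem. So $L$ is attained by some pair $(f,v)$.

Every immersed holomorphic disc $\phi(\zeta)$ satisfies
$$\partial_\zeta\partial_{\bar\zeta}\log|\phi'|^2=-c|\phi'|^2+\frac{|\nabla_\zeta\phi'|^2|\phi'|^2-|\langle\nabla_\zeta\phi',\phi'\rangle|^2}{|\phi'|^4},$$
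and the last term is nonnegative. Choose $\phi$ with $\phi'(0)=v$ and $\nabla_\zeta\phi'(0)=0$. The function $\log\big(|(f\circ\phi)'|^2/|\phi'|^2\big)$ has a maximum at $0$. Hence $0\ge -cL+c$, so $L\le1$.

Applying this bound to any automorphism and its inverse proves the lemma. ∎

**Proof of Theorem 2(2).** Use the notation of §3.1. Let $G$ be the simply connected group with Lie algebra $\mathfrak g$, and let $K$ be the connected subgroup with Lie algebra $\mathfrak k$.

We first show that $K$ is closed. It suffices to show that $\mathfrak k$ is the Lie algebra of the closed subgroup $\{a\in G:\operatorname{Ad}_a\mathfrak q=\mathfrak q\}$. Otherwise there is a nonzero $W=\xi+\bar\xi\in\mathfrak m$, with $\xi\in V$, such that $[W,\mathfrak q]\subset\mathfrak q$.

Being real, $W$ also normalizes $\mathfrak q\cap\bar{\mathfrak q}=\mathfrak k^{\mathbb C}$. So $[\mathfrak k,W]\subset\mathfrak k\cap\mathfrak m=0$, and thus $[\mathfrak k,\xi]=0$. Moreover $[\xi,\bar\xi]=[W,\bar\xi]$ lies in $\mathfrak q$. It is purely imaginary, so it lies in $\mathfrak k^{\mathbb C}$. Now (7) gives
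$$c|\xi|^4=|\Lambda(\xi)\xi|^2\ge0,$$
a contradiction.

Hence $G/K$ is a homogeneous Hermitian manifold, locally isomorphic to $M$ near $o$. It is Kobayashi hyperbolic by the Ahlfors–Schwarz lemma, since $H\equiv c<0$. By (N) and (PS), we may identify it with $S$. By Lemma 7, its metric is invariant under all biholomorphisms of $S$.

For $1\le k\le r$, let $\sigma_k$ act as the identity on $\mathfrak a$ and as $(-1)^{2\alpha(A_k)}$ on $\mathfrak s_\alpha$. By (PS), $\sigma_k$ is a Lie algebra automorphism commuting with $J$. It integrates to a biholomorphism of $S$, which is therefore an isometry.

The identity component $S_0$ of the common fixed set of the $\sigma_k$ is the subgroup with Lie algebra
$$\bigoplus_{k=1}^r(\mathbb RA_k\oplus\mathbb RJA_k).$$
It is a product of $r$ copies of the connected $ax+b$ group, so it is biholomorphic to the polydisc of dimension $r$.

Holomorphic isometries preserve the Chern connection. So the second fundamental form of $S_0$ is fixed by every $\sigma_k$. No nonzero normal vector is fixed by all of them, so this form vanishes. By the Gauss equation, the induced metric on $S_0$ has $H\equiv c$.

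The induced metric is invariant under left translations of $S_0$. By Lemma 7, it is invariant under all automorphisms of the polydisc, so it is a product of Poincaré metrics. If $r\ge2$, unit vectors $x,y$ tangent to different factors give $H(x+y)=c/2\ne c$.

Hence $r=1$ and $S$ is the ball. A Hermitian metric invariant under all automorphisms of the ball is a constant multiple of the Bergman metric, so it is Kähler. ∎

## 5. The remaining proofs

**Proof of Theorem 2(3).** A locally homogeneous Hermitian structure is real analytic. By Nomizu's extension theorem [No2], local Killing fields extend to the universal cover $\widetilde M$. Extensions of holomorphic Killing fields preserve $J$ by analyticity, and they are complete because the metric is complete.

So the group $G$ of holomorphic isometries of $\widetilde M$ has open orbits, and hence acts transitively. Its stabilizers are compact. Since $M$ has finite volume, the deck group is a lattice in $G$. A Lie group containing a lattice is unimodular, so Theorem 2(1) applies. ∎

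**Proof of Theorem 1.** We first show that the curvature $\widetilde R$ of $\widetilde\nabla$ is parallel. The analogous observation, with the curvature hypothesis placed on $\widetilde\nabla$ itself, is [CZ2, Theorem 1]. In this proof, "parallel" means $\widetilde\nabla$-parallel.

Since $\omega$ is parallel, $d\omega(X,Y,Z)$ is the cyclic sum of $\omega(\widetilde T(X,Y),Z)$. So $d\omega$ is parallel. The Chern torsion $T$ is determined algebraically by $d\omega$, $g$ and $J$, so it is parallel too.

The difference of two metric connections is determined algebraically by $g$ and their torsions. Hence $Q=\nabla-\widetilde\nabla$ is parallel, and so is $\nabla T=Q\cdot T$.

The first Bianchi identity
$$R_{k\bar ji\bar l}-R_{i\bar jk\bar l}=\langle(\nabla_{\bar e_j}T)(e_i,e_k),e_l\rangle$$
shows that the part of $R$ skew in $(i,k)$ is parallel. By conjugation, so is the part skew in $(j,l)$. The part symmetric in both pairs is parallel by (4). Thus $R$ is parallel. Finally,
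$$R(X,Y)=\widetilde R(X,Y)+[Q_X,Q_Y]+Q_{\widetilde T(X,Y)},$$
so $\widetilde R$ is parallel.

We now apply the standard local construction for connections with parallel torsion and curvature [No1, Tr]. Let $\mathfrak k$ be the algebra of endomorphisms of $T_oM$ annihilating $g$, $J$, $\widetilde T$ and $\widetilde R$. Then $\mathfrak g=\mathfrak k\oplus T_oM$ is a Lie algebra, with
$$[Z,X]=ZX,\qquad[X,Y]=-\widetilde R(X,Y)-\widetilde T(X,Y)$$
for $Z\in\mathfrak k$ and $X,Y\in T_oM$. It acts transitively near $o$ by vector fields preserving $g$ and $J$. So $M$ is locally homogeneous.

We have $\operatorname{tr}\operatorname{ad}Z=0$ and $\operatorname{tr}\operatorname{ad}X=-\operatorname{tr}\widetilde T(X,\cdot)$. The three cases of Theorem 1 therefore follow from the corresponding cases of Theorem 2. ∎

**Proof of Corollary 4.** The first assertion is immediate from Theorem 3. It remains to check that $s(M)=0$ in each case.

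In case 1, $T^{1,0}M$ is smoothly trivial. In case 2, all Chern numbers vanish by Bott's theorem [Bo].

In case 3, the Lie algebra in question is transitive and unimodular, as shown in the proof of Theorem 2(3). Proposition 6 then shows that the Chern connection of the locally homogeneous metric has zero Segre form. ∎
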